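\documentclass[a4paper,11pt]{amsart}
\usepackage[top=30truemm,bottom=25truemm,left=30truemm,right=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title[How far the PIA conjecture can fail]{How far the PIA conjecture for minimal log discrepancies can fail}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{minimal log discrepancy, precise inversion of adjunction, quotient singularities, hyperquotient singularities, twisted arcs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{quest}[thm]{Question}

\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
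\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\dft}{def}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kb}{\overline{K}}

\begin{document}
\begin{abstract}
We determine, in every dimension $N$, the largest amount by which the PIA (precise inversion of adjunction) conjecture fails on a quotient singularity. It is $N-\sqrt{6N}+O(1)$. For hyperquotient singularities, we show that the largest amount falls short of $N$ by at least $\log_4N$ and at most $O((\log N)^2/\log\log N)$.
\end{abstract}

\maketitle

\section{Introduction}

Inversion of adjunction compares the singularities of a pair with those of a divisor in it. Its precise form predicts that the two have the same minimal log discrepancy. The base field $k$ is algebraically closed and has characteristic zero.

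\begin{conj}[PIA conjecture, {\cite[17.3.1]{Kol92}, \cite[Conjecture 1.5]{EMY03}}]\label{conj:PIA}
Consider a log pair $(X,\fa)$, a normal prime Cartier divisor $D\subset X$ with $\fa\cO_D\ne0$, and a closed point $x\in D$. Then
\[
\mld_x\bigl(X,\fa\cO_X(-D)\bigr)=\mld_x(D,\fa\cO_D).
\]
\end{conj}

The left side never exceeds the right side (\cite[17.2]{Kol92}), and the two are finite simultaneously (\cite{Kaw07}). We always assume that they are finite, and we call
\[
\dft_x(X,D,\fa):=\mld_x(D,\fa\cO_D)-\mld_x\bigl(X,\fa\cO_X(-D)\bigr)\ge0
\]
the \textit{defect}. It is known to vanish in the following situations.
\begin{itemize}
\item[(\ref{conj:PIA}.1)] $\dim X\le4$ (\cite[Section 6]{NS26b}, \cite{NS26d}).
\item[(\ref{conj:PIA}.2)] $X$ is a local complete intersection (\cite{EMY03,EM04}).
\item[(\ref{conj:PIA}.3)] $X$ is klt and $\mld_x(X,\fa\cO_X(-D))<1$ (\cite[Theorem 7.5]{Kaw21}).
\item[(\ref{conj:PIA}.4)] $X$ has a hyperquotient singularity and $D$ is klt at $x$ (\cite{NS22,NS25}).
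\end{itemize}
Gongyo, Nakamura and Shibata \cite{GNS26} deduce the vanishing for every klt $D$ from the lower semi-continuity conjecture, proofs of which have been announced in \cite{Lan26,Liu26}.

On the other hand, Nakamura and Shibata \cite{NS26b} disproved Conjecture \ref{conj:PIA} in every dimension $N\ge5$. Their $X$ is a quotient of $\mathbb{A}^N$ by a group of order three, and the defect is $\frac{2N}{3}-3$. In \cite{NS26c}, they give a criterion for the vanishing of the defect on hyperquotient singularities.

In this paper we study how large the defect can be. For quotient singularities, the extremal cases are given by the following example.

\begin{eg}\label{eg:quot}
Let $m\ge3$ be odd and let $n\ge2$. On $Y=\mathbb{A}^{m+n}$ with coordinates $y_1,\dots,y_m,z_1,\dots,z_n$, let $g$ permute the $y_i$ cyclically and multiply every $z_i$ by one primitive $m$th root of unity. Put
\[
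f:=y_1\cdots y_m+\sum_{i<j}\ \prod_{l\ne i,j}y_l^4 .
\]
Let $X$ be a small neighborhood of the origin $x$ in $Y/\langle g\rangle$, and let $D:=(f=0)\subset X$.
\end{eg}

\begin{thm}\label{thm:quot}
For $N\ge5$, put
\[
\delta_m(N):=(m-1)\Bigl(\frac Nm-\frac32\Bigr),\qquad
\delta(N):=\max\{\delta_m(N)\mid m\ge3\text{ is odd}\}.
\]
\begin{enumerate}
\item If $\dim X=N$ and $X$ has a quotient singularity at $x$, then $\dft_x(X,D,\fa)\le\delta(N)$ for all $D$ and $\fa$.
\item Equality holds for Example \ref{eg:quot} with $\fa=\cO_X$, when $m+n=N$ and $\delta_m(N)=\delta(N)$.
\item For this $(X,D)$, every number in $[0,\delta(N)]$ is the defect for some $\fa$.
\end{enumerate}
\end{thm}

We have $\delta_{m+2}(N)>\delta_m(N)$ exactly when $N>\frac32m(m+2)$. Hence the example of \cite{NS26b} is extremal among quotient singularities for $5\le N\le22$, and for no larger $N$. Asymptotically, $\delta(N)=N-\sqrt{6N}+\frac32+o(1)$.

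On hyperquotient singularities the conjecture fails much more strongly. The next example combines the classical Godeaux actions on several Fermat hypersurfaces. For $\Pi=\{3\}$, it is the example of \cite{NS26b}.

\begin{eg}\label{eg:hyper}
Let $\Pi$ be a non-empty finite set of odd primes, and let $n\ge2$. Put $m:=\prod_{p\in\Pi}p$ and $d:=\sum_{p\in\Pi}(p-1)$. Let $Y$ be the affine space with coordinates $x_{p,i}$ ($p\in\Pi$, $0\le i<p$) and $z_1,\dots,z_n$. For a primitive $m$th root of unity $\zeta$, let $g$ multiply $x_{p,i}$ by $\zeta^{im/p}$ and every $z_l$ by $\zeta$. Put $f_p:=\sum_ix_{p,i}^p$ and
\[
X:=(f_p=f_{p'}\text{ for all }p,p'\in\Pi)\subset Y/\langle g\rangle,\qquad
D:=(f_p=0\text{ for all }p\in\Pi)\subset X.
\]
Then $\dim X=d+n+1$. Let $x$ be the origin.
\end{eg}

\begin{thm}\label{thm:hyper}
\begin{enumerate}
\item In Example \ref{eg:hyper}, $X$ is klt, $D$ is a normal Cartier divisor, and
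\[
\mld_x(D)=n,\qquad \mld_x(X,D)\le\frac d2+\frac nm .
\]
\item Put $L:=(\log N)^2/\log\log N$. For all large $N$, there is such an example of dimension $N$ with
\[
\mld_x(D)=N-\bigl(\tfrac12+o(1)\bigr)L,\qquad \mld_x(X,D)\le\bigl(\tfrac14+o(1)\bigr)L .
\]
\item If $\dim X=N\ge5$ and $X$ has a hyperquotient singularity at $x$, then $\dft_x(X,D,\fa)\le N-\log_4N$ for all $D$ and $\fa$.
\end{enumerate}
\end{thm}

Unlike Theorem \ref{thm:quot}, Theorem \ref{thm:hyper} leaves a gap between the examples and the upper bound. We prove no upper bound for arbitrary $X$ (see Section \ref{section:Q}).

We outline the proof of Theorem \ref{thm:quot}(1). The left side of Conjecture \ref{conj:PIA} is computed by an arc twisted by a group element $g$. Let $g^m$ be the first power of $g$ which twists an arc on the preimage of $D$, not contained in its singular locus. Then the right side is at most $m$ times the left side. This suffices if the equation of $D$ has multiplicity at least $2m$. If the multiplicity is smaller, Newton polygons show that the equation behaves like a Fermat polynomial in some of the variables, and each of these variables improves the estimate. Finally, the normality of $D$ excludes even $m$ in the extremal case.

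Sections \ref{section:pre} and \ref{section:vis} treat twisted arcs, and Section \ref{section:eq} analyzes the equation of $D$. The two theorems are proved in Sections \ref{section:quot} and \ref{section:hyper}.

\section{Preliminaries}\label{section:pre}

\subsection{Notation}
For log pairs, $\mathbb{R}$-ideal sheaves $\fa=\prod_i\fa_i^{\tau_i}$, and log discrepancies $a_E$, we use the conventions of \cite[Section 2]{NS26b}. We write $\{\cdot\}$ for the fractional part.

Let a finite group $G$ act on a smooth affine variety $Y$, freely in codimension one and fixing a closed point $y$. A germ $x\in X$ is a \textit{quotient singularity} if it has an \'etale neighborhood of the form $Y/G$, with $x$ the image of $y$. It is a \textit{hyperquotient singularity} if it has an \'etale neighborhood which is cut out of such a $Y/G$ by a regular sequence. Minimal log discrepancies are \'etale local, so we may work in the following situation.

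\begin{setup}\label{setup}
Let $Y$, $G$, $y$ and $x$ be as above, and put $M:=\dim Y$. Let $f_1,\dots,f_c\in\cO(Y)^G$ vanish at $y$ and define a normal subvariety $D\subset Y/G$ of codimension $c$, with $\dim D\ge2$. Let $X\subset Y/G$ be defined by $f_1,\dots,f_{c-1}$, and let $S\subset Y$ be defined by $f_1,\dots,f_c$. Put $f:=f_1\cdots f_c$. For an $\mathbb{R}$-ideal sheaf $\fa=\prod_i\fa_i^{\tau_i}$ on $Y/G$ with $\fa\cO_D\neq0$, put
\[
a:=\mld_x(Y/G,(f)\fa),\qquad b:=\mld_x(D,\fa\cO_D).
\]
We assume $b\ge0$.
\end{setup}

At a smooth point of $D$, the variety $Y/G$ is smooth, and so $Y\to Y/G$ is \'etale by purity. Therefore $S$ is normal and $S\to D$ is \'etale in codimension one. Every component of $S$ contains $y$, so $S$ is irreducible. Since normality lifts from a Cartier divisor, the same holds near $x$ for each $(f_1=\dots=f_l=0)$. Repeated adjunction gives
\begin{equation}\label{eq:adj}
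a\le\mld_x\bigl(X,\fa\cO_X(-D)\bigr)\le b .
\end{equation}
For quotient singularities we take $c=1$, and the defect is $b-a$.

\subsection{Twisted arcs}
Twisted arcs are due to Denef and Loeser \cite{DL02}. The two lemmas below are variants of known formulas (\cite{EMY03,ELM04,NS22}). We express them through derivations (cf.\ \cite{dFD20}).

Fix an algebraically closed field $\Omega$ of uncountable transcendence degree over $k$. Let $\Kb:=\bigcup_n\Omega((t^{1/n}))$, with valuation $\ord$. A \textit{derivation} means a $k$-derivation $\partial$ of $\Omega$. It acts on $\Kb$ coefficientwise, and $\ord\partial\xi\ge\ord\xi$. Elements of $\Omega$ are called \textit{new} if they are algebraically independent over the field generated by $k$ and the coefficients of all series chosen so far. Fix an isomorphism $\theta\mapsto\zeta(\theta)$ from $\mathbb{Q}/\Z$ to the roots of unity in $k$. Let $\iota$ be the automorphism $t^\theta\mapsto\zeta(\theta)t^\theta$ of $\Kb$.

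Put $R:=\widehat{\cO}_{Y,y}=k[[x_1,\dots,x_M]]$. An \textit{arc} is a local $k$-homomorphism $\alpha\colon R\to\Omega[[t^{1/n}]]$ for some $n$. We identify it with the vector $(\alpha(x_i))_i$, and we write $\ord_\alpha:=\ord\circ\,\alpha$. For $g\in G$, the arc $\alpha$ is \textit{$g$-twisted} if $\alpha\circ g^*=\iota\circ\alpha$. We call $x_1,\dots,x_M$ \textit{eigen-coordinates} if $g^*x_i=\zeta(\theta_i)x_i$ with $0<\theta_i\le1$. In such coordinates, the $g$-twisted arcs are given by
\[
\alpha(x_i)=t^{\theta_i}u_i,\qquad u_i\in\Omega[[t]].
\]
Put $\age'(g):=\sum_i\theta_i$. The substitution $t\mapsto t^n$ turns a $g$-twisted arc $\alpha$ into a $g^n$-twisted arc, which we denote by $\alpha^{(n)}$.

Let $W\ni y$ be a $G$-stable normal Gorenstein subvariety of $Y$ of dimension $d\ge2$, such that $W\to W/G$ is \'etale in codimension one. Let $\omega$ generate $\omega_W$ at $y$. We say that $\alpha$ \textit{dominates} $W$ if its kernel in $\cO(Y)$ is the ideal of $W$. In this case we put
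\[
J_W(\alpha):=\min_{\partial_1,\dots,\partial_d}\ord\omega(\partial_1\alpha,\dots,\partial_d\alpha).
\]
Here, for $\omega=h\,dz_1\wedge\dots\wedge dz_d$, we set $\omega(\partial_1\alpha,\dots,\partial_d\alpha):=\alpha(h)\det(\partial_l\alpha(z_i))$.

\begin{lem}\label{lem:formula}
For an $\mathbb{R}$-ideal sheaf $\fb$ on $W/G$, we have
\[
\mld_x(W/G,\fb)=\inf_{\alpha}\bigl(J_W(\alpha)-\ord_\alpha\fb\bigr),
\]
where $\alpha$ runs over the arcs which dominate $W$ and are $g$-twisted for some $g\in G$. The infimum is attained if it is finite.
\end{lem}
\begin{proof}
Such an arc maps $k(W/G)$ into $\Omega((t))$. It therefore lifts to a log resolution of $(W/G,\fb\mathfrak{m}_x)$. Near the image of the closed point, take coordinates $z_1,\dots,z_d$ adapted to the normal crossing divisor, and put $E_i:=(z_i=0)$. For a sufficiently divisible $\nu$, we have up to units
\[
\omega^{\otimes\nu}=\prod_iz_i^{\nu a_{E_i}(W/G)}\Bigl(\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_d}{z_d}\Bigr)^{\otimes\nu}.
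\]
Hence $J_W(\alpha)-\ord_\alpha\fb\ge\sum_ia_{E_i}(W/G,\fb)\ord_\alpha z_i$. The numbers $\ord_\alpha z_i$ are non-negative integers, and one of them is positive for some $E_i$ with center $x$. This proves ``$\le$'' when the pair is log canonical at $x$, and the other case is trivial.

Conversely, let $E$ be a divisor over $W/G$ with center $x$. Take coordinates $z_1,\dots,z_d$ at its generic point with $E=(z_1=0)$. Write $\widehat{\cO}_E=k(E)[[z_1]]$, with $z_2,\dots,z_d$ in the coefficient field. Embed $k(E)$ in $\Omega$, and send $z_1$ to $\sigma t$ with $\sigma$ transcendental over $k(E)$. The embedding $k(W/G)\subset\Omega((t))$ extends to $k(W)\subset\Kb$ and defines an arc $\alpha$. Since $\iota$ fixes $k(W/G)$, it acts on $k(W)$ as some $g\in G$, and $\alpha$ is $g$-twisted. The derivations $\partial/\partial\sigma,\partial/\partial z_2,\dots,\partial/\partial z_d$ show that $J_W(\alpha)-\ord_\alpha\fb\le a_E(W/G,\fb)$.
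\end{proof}

For any arc $\alpha$, put $J(\alpha):=\min\ord\det(\partial_l\alpha(x_i))_{1\le l,i\le M}$. This does not depend on the formal coordinates. If $J(\alpha)<\infty$, then $\ker\alpha$ is stable under every $\partial/\partial x_i$ by the chain rule, so it is zero. In this case $J(\alpha)=J_Y(\alpha)$, and we put
\[
A(\alpha):=J(\alpha)-\ord_\alpha f-\ord_\alpha\fa .
\]
Note that $A(\alpha^{(n)})=nA(\alpha)$.

Fix $g\in G$ and eigen-coordinates. The coefficients of $u_1,\dots,u_M$ identify the $g$-twisted arcs with the $\Omega$-points of an infinite-dimensional affine space over $k$. A \textit{cylinder} will mean a closed subset of it defined by finitely many polynomials. For tuples $q$ and $w$ of non-negative integers, we have the cylinder
\[
C(q,w):=\{\alpha\mid\ord_\alpha f_l\ge q_l\text{ and }\ord_\alpha\fa_i\ge w_i\text{ for all }l,i\}.
\]
Rescaling $t$ gives a $\mathbb{G}_m$-action with positive weights which preserves $C(q,w)$. Hence every irreducible component of $C(q,w)$ contains the zero arc. In particular, increasing one $q_l$ by one increases $\codim C(q,w)$ by at most one.

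We shall use the following fact from linear algebra.
\begin{itemize}
\item[$(\dagger)$] Suppose that an $\Omega$-subspace $\Lambda\subset\Omega[[t]]^d$ has codimension at most $e$ modulo $t^n$ for all large $n$. Then $\Lambda$ contains $d$ vectors whose determinant has order at most $e$.
\end{itemize}
Indeed, the $\Omega[[t]]$-span of $\Lambda$ has colength at most $e$, and it has a basis contained in $\Lambda$.

\begin{lem}\label{lem:codim}
\begin{enumerate}
\item Let $\alpha=(t^{\theta_i}u_i)_i$ be a generic point of an irreducible cylinder $V$. Then $\Lambda:=\{\partial u\mid\partial\text{ is a derivation}\}$ has codimension $\codim V$ modulo $t^n$ for all large $n$. In particular, $J(\alpha)\le\codim V+\age'(g)$.
\item Every $\alpha\in C(q,w)$ satisfies $\codim C(q,w)+\age'(g)\le J(\alpha)$.
\end{enumerate}
\end{lem}
\begin{proof}
For any $u$, the dimension of $\{\partial u\bmod t^n\}$ is the transcendence degree of the coefficients of $u\bmod t^n$. This and $(\dagger)$ give (1).

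For (2), assume $J(\alpha)<\infty$. Let $F$ be the algebraic closure of the field generated over $k$ by the coefficients of $\alpha$. By multilinearity, $J(\alpha)$ is attained by partial derivatives $\partial_1,\dots,\partial_M$ with respect to a transcendence basis of $F$. Take new elements $\sigma_{l,n}$, and put
\[
T:=\exp\Bigl(\sum_l\sum_{n\ge1}\sigma_{l,n}t^n\partial_l\Bigr).
\]
This is a ring homomorphism on series with coefficients in $F$, and it preserves leading terms. So $T\circ\alpha\in C(q,w)$. The derivatives of $Tu$ by $\partial_l$ and $\partial/\partial\sigma_{l,n}$ are the vectors $t^nT(\partial_lu)$ with $n\ge0$. Modulo any power of $t$, they span a subspace of codimension at most $J(\alpha)-\age'(g)$. The first sentence of the proof now gives (2).
\end{proof}

\section{Visible elements}\label{section:vis}

We work in Setup \ref{setup}. In this section, we compare $b$ with the numbers $A(\alpha)$.

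\begin{defi}
A \textit{smooth arc of $S$} is an arc which lies on $S$ but not in its singular locus. We call $g\in G$ \textit{visible} if $S$ has a $g$-twisted smooth arc.
\end{defi}

The identity is visible, and every power of a visible element is visible. Visibility is the arc-theoretic counterpart of the failure of virtual freeness studied in \cite{NS26b,NS26c}. The next proposition is essentially contained in \cite[Section 8]{NS26c}, and its method goes back to \cite{EMY03}. We include a proof.

\begin{prop}\label{prop:vis}
If $g$ is visible, then $b\le A(\alpha)$ for every $g$-twisted arc $\alpha$ with $J(\alpha)<\infty$.
\end{prop}
\begin{proof}
Choose eigen-coordinates in $\cO(Y)$. Put $q_l:=\ord_\alpha f_l$ and $w_i:=\ord_\alpha\fa_i$. By Lemma \ref{lem:codim}(2), some component $V$ of $C(q,w)$ satisfies $\codim V+\age'(g)\le J(\alpha)$.

Take a $g$-twisted smooth arc $\beta_0$ of $S$. Replace it by $\beta_0^{(n)}$, where $n$ is large and $g^n=g$. Then $\beta_0\in V$, because $V$ is a cylinder containing the zero arc. Put $F_l(u):=f_l(t^{\theta_1}u_1,\dots,t^{\theta_M}u_M)$. After renumbering, the matrix $H:=(\partial F_l/\partial u_i)_{l,i\le c}$ has non-zero determinant at $\beta_0$.

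For a large integer $Q$, let $V'$ be a component of $V\cap\{\ord f_l\ge Q\text{ for all }l\}$ containing $\beta_0$. Then
\[
\codim V'\le\codim V+cQ-\textstyle\sum_lq_l .
\]
Let $u$ be a generic point of $V'$, and put $e:=\ord\det H(u)$. This number is at most the corresponding order at $\beta_0$, which does not depend on $Q$. By Hensel's lemma, we can change $u_1,\dots,u_c$ by terms of order at least $Q-e$ to obtain a $g$-twisted arc $\beta$ on $S$. Since $Q$ is large, $\det H$ has order $e$ at $\beta$, and $\ord_\beta\fa_i\ge w_i$.

Put $\Lambda:=\{\partial u\}$, let $\pi$ be the projection to the last $M-c$ coordinates, and work modulo a large power of $t$. Since $\ord\partial(F_l(u))\ge Q$, every $\xi\in\Lambda\cap\ker\pi$ satisfies $H(u)\xi\equiv0\bmod t^Q$. This condition has codimension $cQ-e$ in $\ker\pi$. By Lemma \ref{lem:codim}(1), we get
\[
\codim\pi(\Lambda)\le\codim V'-(cQ-e)\le\codim V-\textstyle\sum_lq_l+e .
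\]
By $(\dagger)$, there are $M-c$ derivations for which $\ord\det(\partial_lu_i)_{i>c}$ satisfies the same bound. In particular, $\beta$ dominates $S$. Using $\omega=dx_{c+1}\wedge\dots\wedge dx_M/\det(\partial f_l/\partial x_i)_{l,i\le c}$, we obtain
\[
J_S(\beta)\le\codim V+\age'(g)-\textstyle\sum_lq_l\le J(\alpha)-\ord_\alpha f .
\]
Lemma \ref{lem:formula} gives $b\le J_S(\beta)-\ord_\beta\fa\le A(\alpha)$.
\end{proof}

\begin{cor}\label{cor:vis}
\begin{enumerate}
\item We have $b\le\mld_y(Y,(f)\fa\cO_Y)$, with equality if the identity is the only visible element.
\item We have $a\ge0$, and there are $g\in G$ and a $g$-twisted arc $\alpha_0$ with $A(\alpha_0)=a$. For such a $g$, if $g^n$ is visible with $n\ge1$, then $b\le na$.
\end{enumerate}
\end{cor}
\begin{proof}
The inequality in (1) follows from Proposition \ref{prop:vis} for the identity and Lemma \ref{lem:formula} for the trivial group. If no other element is visible, Lemma \ref{lem:formula} gives $b=\mld_y(S,\fa\cO_S)$ (cf.\ \cite[Proposition 3.5]{NS26b}). Then \eqref{eq:adj} for the trivial group gives the equality.

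If $\alpha$ is $g$-twisted and $g^n$ is visible, then $0\le b\le A(\alpha^{(n)})=nA(\alpha)$. Such an $n$ always exists, so (2) follows from Lemma \ref{lem:formula} for $W=Y$.
\end{proof}

\section{Equations of small multiplicity}\label{section:eq}

In this section we assume $c=1$ in Setup \ref{setup}, and we write $N=M$. We fix an element $g\in G$ of order $r$ which is not visible. Let $m\ge2$ be the least positive integer such that $g^m$ is visible. Then $m$ divides $r$, because $g^{\gcd(m,r)}$ is a power of $g^m$.

\begin{lem}\label{lem:transl}
Let $\xi,v_1,\dots,v_d$ be arcs. Put $\xi':=\xi+(\sigma_it^{e_i})_i$, where the $\sigma_i$ are new and $e_i\in\mathbb{Q}_{>0}$. Then the kernel of every arc $\beta=\xi'+\sum_ls_lv_l$ with $s_l\in\Kb$ has height at most $d$. In particular, if $d\le2$ and $\beta(f)=0$, then $\beta$ is a smooth arc of $S$.
\end{lem}
\begin{proof}
Extend $\partial/\partial\sigma_i$ to a derivation which kills the coefficients of $\xi$ and of the $v_l$. The vectors $\partial\beta/\partial\sigma_i$ span $\Kb^N$ modulo $v_1,\dots,v_d$. They are annihilated by the Jacobian matrix of $\ker\beta$ evaluated at $\beta$. The rank of this matrix is the height of $\ker\beta$, by the Jacobian criterion. The last assertion holds because the singular locus of $S$ has codimension at least three in $Y$.
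\end{proof}

We call the replacement of $\xi$ by $\xi'$ a \textit{generic translation}. The $e_i$ will be large, and chosen modulo $\Z$ so as to preserve the twisting.

\subsection{Newton polygons}
Put $K:=\bigcup_{\gcd(l,r)=1}\Omega((t^{1/l}))$. Its value group $\Gamma$ is dense in $\mathbb{R}$. We call an arc $\alpha$ \textit{admissible} if $\alpha^{(l)}$ is $g$-twisted for some $l\equiv1\bmod r$. In eigen-coordinates, this means that $\alpha(x_i)\in t^{\theta_i}K$ for all $i$. An \textit{admissible line} is a family of arcs $\xi+sv$ in eigen-coordinates, where $\xi$ and $v$ are admissible, $s\in\Kb$ and $\ord s\ge0$.

A $g$-invariant power series $\varphi$ restricts to such a line as a series $\sum_ic_is^i$, with coefficients in one field $\Omega((t^{1/l}))\subset K$ and with $\ord c_i\to\infty$. If this series is not zero, we put
\[
\Phi(\varepsilon):=\min_i(\ord c_i+i\varepsilon)\qquad(\varepsilon>0).
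\]
For $\varepsilon\in\Gamma$, this is the order of $\varphi$ at a general $s\in K$ of order $\varepsilon$. We count zeros with multiplicity. The right slope of $\Phi$ at $\varepsilon$ is the number of zeros of order greater than $\varepsilon$. The drop of the slope at $\varepsilon$ is the number of zeros of order $\varepsilon$, and these zeros are the roots of a polynomial over $K$.

\begin{defi}
We say that $\varphi$ satisfies $(P_\nu)$ if the following holds in every system of eigen-coordinates. On each admissible line on which $\varphi\not\equiv0$, and for each $\varepsilon\in(0,\infty]$, the number of zeros of order $\varepsilon$ is either $0$ or at least $\nu$.
\end{defi}

We also use this definition for series in a subset of the eigen-coordinates. Property $(P_\nu)$ passes to restrictions to coordinate subspaces. It is enough to check it for $\varepsilon<\infty$: a zero at $s=0$ acquires finite order when we move the origin of the line to a point $s_0\in K^\times$ of large order.

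\begin{lem}\label{lem:Pm}
Suppose that $f$ has exactly $d>0$ zeros of order $\varepsilon$ on an admissible line. Then $d$ is a sum of positive integers $n$ such that $g^n$ is visible. In particular, $f$ satisfies $(P_m)$.
\end{lem}
\begin{proof}
We may assume $\varepsilon<\infty$. A generic translation does not change $\Phi$ near $\varepsilon$, and it makes all zeros smooth arcs of $S$. The $d$ zeros are the roots of a polynomial over $K$. A root of degree $n$ over $K$ lies in $\Omega((t^{1/ln}))$ for some $l\equiv1\bmod r$. If $\beta$ is the corresponding arc, then $\beta^{(ln)}$ is $g^n$-twisted.
\end{proof}

\begin{lem}\label{lem:split}
Let $\varphi$ be a $g$-invariant series satisfying $(P_\nu)$, whose multiplicity $\mu$ satisfies $0<\mu<2\nu$. Then $\mu\ge\nu$. Moreover, there are eigen-coordinates such that $\mu\theta_1\in\Z$ and $\psi:=\varphi|_{x_1=0}$ has the following properties.
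\begin{enumerate}
\item $\ord_\alpha\varphi=\min\{\mu\ord_\alpha x_1,\ \ord_\alpha\psi\}$ for every admissible arc $\alpha$.
\item $\ord_\alpha\psi\notin\mu\theta_1+\mu\Gamma$ for every admissible arc $\alpha$.
\item Either $\mult\psi=\mu$ or $\mult\psi\ge\mu+\nu$, where $\mult0=\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose weights $w_i\in\theta_i+\Gamma$ close to $1$, so that $\varphi$ has a unique monomial $x^I$ of least weight, and this monomial has degree $\mu$. For an index $i$ and a small positive $\eta\in\Gamma$, consider the line $x_i=st^{w_i-\eta}$, $x_l=t^{w_l}$ ($l\ne i$). On it, $\Phi$ has slope $I_i$ at $\eta$. So $I_i=0$ or $I_i\ge\nu$. Since $\mu<2\nu$, we may assume $x^I=x_1^\mu$. It follows that $\mu\ge\nu$ and $\mu\theta_1\in\Z$.

By Weierstrass preparation and a Tschirnhaus transformation, $\varphi$ is a unit times a distinguished polynomial in $x_1$ of degree $\mu$ with no term of degree $\mu-1$. By the uniqueness of the preparation, the new $x_1$ is again an eigen-coordinate.

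Fix admissible values of $x_2,x_3,\dots$, and let $\rho_1,\dots,\rho_\mu\in\Kb$ be the roots of this polynomial. They have positive order, and their sum is zero. Let $\xi\in t^{\theta_1}K$ have positive order. Apply $(P_\nu)$ to the line $x_1=\xi+st^\eta$, with $\eta\in\theta_1+\Gamma$ small and positive. Every value of $\ord(\xi-\rho_i)$ is then taken by at least $\nu$ indices $i$. As $\mu<2\nu$, there is only one value, say $o(\xi)$.

Summing over $i$ gives $\ord\xi\ge o(\xi)$, and hence $o(0)\ge o(\xi)$. Therefore $o(\xi)=\min\{\ord\xi,o(0)\}$, which is (1). If $o(0)\in\theta_1+\Gamma$, we could take for $\xi$ the leading term of $\rho_1$ and obtain $o(\xi)>o(0)$. This proves (2).

For (3), suppose that $\mu':=\mult\psi$ satisfies $\mu<\mu'<\infty$. Consider an admissible line $sv$, where $v=(v_1,v_2,\dots)$ and the initial form of $\psi$ does not vanish at $(v_2,v_3,\dots)$. Let $\Psi$ be the function $\Phi$ for $\psi$. It has slope $\mu'$ for large $\varepsilon$. By (1),
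\[
\Phi(\varepsilon)=\min\{\mu(\varepsilon+\ord v_1),\ \Psi(\varepsilon)\}.
\]
If $\ord v_1$ is large and finite, the slope of $\Phi$ drops from $\mu'$ to $\mu$ at some point. So $\mu'-\mu\ge\nu$.
\end{proof}

Put $f_{[j]}:=f|_{x_1=\dots=x_j=0}$. We consider formulas of the following type, where the $\mu_i$ are positive integers:
\[
\ord_\alpha f=\min\{\mu_1\ord_\alpha x_1,\ \dots,\ \mu_j\ord_\alpha x_j,\ \ord_\alpha f_{[j]}\}\quad\text{for all admissible }\alpha.\tag{$\spadesuit$}
\]

\begin{prop}\label{prop:form}
Suppose that $\mu:=\mult_yf<2m$. Then $\mu\ge m$. There are eigen-coordinates and an integer $1\le j\le\mu$ such that $(\spadesuit)$ holds with $\mu_1=\dots=\mu_j=\mu$, and $\mult f_{[j]}\ge\mu+m$. The numbers $\mu\theta_1,\dots,\mu\theta_j$ are integers and are distinct modulo $\mu$.
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:split} with $\nu=m$ to $f,f_{[1]},f_{[2]},\dots$ as long as the multiplicity is $\mu$. Each step changes only the remaining variables. This gives $(\spadesuit)$ and the bound on $\mult f_{[j]}$. For $i<l\le j$, the series $f_{[i]}$ has order $\mu\theta_l$ along the arc with $x_l=t^{\theta_l}$ and all other coordinates zero. So $\mu\theta_l\not\equiv\mu\theta_i\bmod\mu$ by Lemma \ref{lem:split}(2).
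\end{proof}

\subsection{Two consequences of normality}

\begin{prop}\label{prop:odd}
If $\mu=j=m$ in Proposition \ref{prop:form}, then $m$ is odd.
\end{prop}
\begin{proof}
Suppose that $m$ is even. Let $P$ be the part of degree $m$ of $f(x_1,\dots,x_m,0,\dots,0)$, and put $E:=(P=0)\subset\mathbb{P}^{m-1}$. The eigenvalues of $g$ on $x_1,\dots,x_m$ are distinct, so $g$ fixes only the coordinate points of $\mathbb{P}^{m-1}$. By $(\spadesuit)$, $P$ contains every $x_i^m$. Hence these points are not on $E$.

\textit{Step 1. The pair $(\mathbb{P}^{m-1},E)$ is log canonical.}
Otherwise, the multiplier ideal $\mathcal{I}$ of $(1-\eta)E$ is non-trivial for small $\eta>0$. Then $H^0(\mathcal{I})=0$, and the higher cohomology vanishes by Nadel's theorem. By the Lefschetz formula for coherent sheaves (\cite{BFQ79}), the number $\sum_i(-1)^i\operatorname{tr}(g\mid H^i(\mathcal{I}))$ depends only on the equivariant sheaf $\mathcal{I}$ near the fixed points. There $\mathcal{I}=\cO$, so this number is $1$, a contradiction.

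In particular, $E$ is reduced and has normal crossings in codimension one. For an integer $n$, let $U_n:=\bigoplus_{i\le m}t^{n\theta_i}\Omega((t))$. It depends only on $n$ modulo $m$, and $P$ is a polynomial over $\Omega((t))$ on this vector space.

\textit{Step 2. For some $0<n<m$, the polynomial $P$ has a zero $\xi\in U_n$ at which either its gradient is non-zero or its Hessian has rank two.}
If $m=2$, take $n=1$ and $\xi=0$. Let $m\ge4$. The hypersurface $P=0$ in the projective space of lines in $U_1$ is a form of $E$ over $\Omega((t))$. Let $C$ be a general plane section of it. Then $C$ passes only through smooth points and normal crossing double points of the hypersurface.

By \cite[Theorem 3.1]{ELW15}, the greatest common divisor of the degrees of the closed points of a proper $\Omega((t))$-scheme divides the Euler characteristic of every coherent sheaf on it. Since $m$ is even, it does not divide $\chi(\cO_C)=m(3-m)/2$. Hence $C$ has a closed point whose degree $d$ is not divisible by $m$. The substitution $t\mapsto t^d$ turns it into a point $\xi\in U_d$, and we let $n$ be the remainder of $d$ modulo $m$.

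\textit{Step 3. The element $g^n$ is visible.}
Every element of $\Omega((t))^\times$ is a square or $t$ times a square. So we can choose $v_1,v_2\in U_n$ of large order such that, up to a constant factor, $P(\xi+s_1v_1+s_2v_2)$ is congruent modulo $t^2$ to one of
\[
s_1,\qquad s_1^2+s_2^2,\qquad s_1^2+ts_2^2 .
\]
Multiply $\xi$, $v_1$ and $v_2$ by a large power of $t$. The plane then consists of $g^n$-twisted arcs for $s_1,s_2\in\Omega[[t]]$, and the same congruence holds for $f$. It persists after a generic translation in all $N$ coordinates. Let $F(s_1,s_2)$ be the resulting normalized restriction of $f$. By Lemma \ref{lem:transl}, it suffices to find a zero of $F$ in $\Omega[[t]]^2$.

In the first two cases, Hensel's lemma gives one. In the third case, apply Hensel's lemma to $\partial F/\partial s_1$ and $t^{-1}\partial F/\partial s_2$. It gives a critical point with $\ord s_1\ge2$ and $\ord s_2\ge1$. Moving this point to the origin, we get
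\[
F=F(0)+s_1^2+ts_2^2+t^2\cdot(\text{terms of degree at least two in }s_1,s_2).
\]
If $F(0)=0$, we are done. Otherwise, substitute $(s_1,s_2)=(t^es,0)$ if $\ord F(0)=2e$, and $(s_1,s_2)=(0,t^es)$ if $\ord F(0)=2e+1$. After division by $t^{\ord F(0)}$, the reduction modulo $t$ is $s^2$ plus a non-zero constant. Hensel's lemma again gives a zero.

Step 3 contradicts the minimality of $m$.
\end{proof}

\begin{lem}\label{lem:P3}
If $\mu=m=2$ in Proposition \ref{prop:form}, then $f_{[1]}$ satisfies $(P_3)$.
\end{lem}
\begin{proof}
Since $r$ is even, $\Gamma/2\Gamma$ has two elements, and both classes are dense in $\mathbb{R}$. By Lemma \ref{lem:split}(2), all finite orders of $f_{[1]}$ along admissible arcs lie in one class.

Suppose that $f_{[1]}$ has one or two zeros of order $\varepsilon_0<\infty$ on an admissible line in $(x_1=0)$. Perform a generic translation in $x_2,\dots,x_N$. By Lemma \ref{lem:transl} for these variables, the kernels of the zeros then have height at most two in $R$. So the zeros are smooth arcs of $S$, and none of them lies in $K$. They are therefore of the form $\rho\pm\rho'$, with $\rho\in K$ and $\ord\rho'\notin\Gamma$.

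If $\varepsilon_0\in\Gamma$, then $\ord\rho'>\varepsilon_0=\ord\rho$. After we move the origin of the line to $\rho$, these two zeros are the only ones of order $\ord\rho'$. Thus we may assume $\varepsilon_0\notin\Gamma$.

On the two sides of $\varepsilon_0$, we can write $\Phi(\varepsilon)=d\varepsilon+e$ and $\Phi(\varepsilon)=(d-2)\varepsilon+e+2\varepsilon_0$. The values of $\Phi$ on $\Gamma$ lie in one class modulo $2\Gamma$. This forces $d$ to be even, and then $2\varepsilon_0\in2\Gamma$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:quot}}\label{section:quot}

For the upper bound, we work in Setup \ref{setup} with $c=1$, and we may assume $a<b$. Take $g$ and $\alpha_0$ as in Corollary \ref{cor:vis}(2). Then $g$ is not visible, so Section \ref{section:eq} applies. We first convert $(\spadesuit)$ into two estimates.

\begin{prop}\label{prop:est}
Suppose that $(\spadesuit)$ holds.
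\begin{enumerate}
\item For every positive integer $e$, we have
\[
b\le N+j(e-1)-\min\{e\mu_1,\dots,e\mu_j,\mult f_{[j]}\}.
\]
\item If $g^n$ is visible with $n\ge1$, then for every integer $q$ we have
\[
b\le na-\sum_{i=1}^j\Bigl\lfloor n\Bigl\{\theta_i-\frac q{\mu_i}\Bigr\}\Bigr\rfloor .
\]
\end{enumerate}
\end{prop}
\begin{proof}
The formula in $(\spadesuit)$ remains true if we replace some coordinates of an admissible arc by $\sigma_it^{\varepsilon_i}$, where the $\sigma_i$ are new and the $\varepsilon_i$ are arbitrary positive rational numbers. Indeed, both sides are continuous in the $\varepsilon_i$, and they agree on the dense set where $\varepsilon_i\in\theta_i+\Gamma$.

For (1), apply this to the arc with $x_i=\sigma_it^e$ for $i\le j$ and $x_i=\sigma_it$ for $i>j$. Then use Proposition \ref{prop:vis} for the identity.

For (2), we may add a large multiple of $\mu_1\cdots\mu_j$ to $q$. Put $w_i:=\ord_{\alpha_0}\fa_i$ and $q_0:=\ord_{\alpha_0}f$. We have $\codim C(q,w)\le\codim C(q_0,w)+q-q_0$. By both parts of Lemma \ref{lem:codim}, some $\alpha\in C(q,w)$ satisfies
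\[
J(\alpha)\le a+q+\textstyle\sum_i\tau_iw_i .
\]
By $(\spadesuit)$, we have $\ord_\alpha f_{[j]}\ge q$ and $\ord_\alpha x_i\ge q/\mu_i$ for $i\le j$. Since $\ord_\alpha x_i\in\theta_i+\Z$, it follows that
\[
\ord_\alpha x_i\ge e_i:=\frac q{\mu_i}+\Bigl\{\theta_i-\frac q{\mu_i}\Bigr\}.
\]
Put $e_i':=e_i-\frac1n\lfloor n\{\theta_i-q/\mu_i\}\rfloor$, so that $e_i'\ge q/\mu_i$. Let $\alpha'$ be obtained from $\alpha$ by replacing the $i$th coordinate by $\sigma_it^{e_i'}$ for each $i\le j$, with new $\sigma_i$. Then $\ord_{\alpha'}f\ge q$ by the first paragraph. We also have $\ord_{\alpha'}\fa_i\ge w_i$, since $q$ is large.

Expand a determinant computing $J(\alpha)$ along the columns of $x_1,\dots,x_j$. Some maximal minor of the remaining columns has order at most $J(\alpha)-\sum_ie_i$. We may assume that the $N-j$ derivations in this minor kill the $\sigma_i$. Together with the $\partial/\partial\sigma_i$, they give
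\[
J(\alpha')\le J(\alpha)-\textstyle\sum_i(e_i-e_i').
\]
Thus $A(\alpha')\le a-\sum_i(e_i-e_i')$. Since $ne_i'\in n\theta_i+\Z$, the arc $(\alpha')^{(n)}$ is $g^n$-twisted. Proposition \ref{prop:vis} now gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quot}(1)]
We abbreviate $\delta_m(N)$ to $\delta_m$, and put $\mu:=\mult_yf$. By Corollary \ref{cor:vis}, we have $b\le N-\mu$ and $b\le ma$. We repeatedly use the implication
\[
b\le B\ \text{ and }\ b\le na-e\quad\Longrightarrow\quad b-a\le\Bigl(1-\frac1n\Bigr)B-\frac en .\tag{$\clubsuit$}
\]
If $\mu<2m$, take $j$ as in Proposition \ref{prop:form}, and put $j':=\min\{j,m\}$. Proposition \ref{prop:est}(1) with $e=1$ and $e=2$ gives
\begin{equation}\label{eq:B}
b\le N-\mu-m+j' .
\end{equation}

\textit{The case $m\ge3$.} We have $\delta_m=(1-\frac1m)(N-\frac{3m}2)$. Put
\[
\delta_m':=\Bigl(1-\frac1m\Bigr)\Bigl(N-\frac{3m+1}2\Bigr).
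\]
Then $\delta_m'\le\delta(N)$. This is clear for odd $m$. For even $m\ge4$, it follows from
\[
\frac{m-1}{2m}\delta_{m-1}+\frac{m+1}{2m}\delta_{m+1}=\delta_m-\frac3{2m}\ge\delta_m' .
\]

If $\mu\ge2m$, then $(\clubsuit)$ gives $b-a\le(1-\frac1m)(N-2m)\le\delta_m'$.

Suppose that $\mu<2m$. We average Proposition \ref{prop:est}(2), with $n=m$, over $q=1,\dots,\mu$. Each variable contributes $\frac1\mu\sum_{l=0}^{\mu-1}\lfloor ml/\mu\rfloor$. This equals $\frac{m-1}2$ if $\mu=m$. In general it is at least $\frac{(m-1)(\mu-1)}{2\mu}$, as one sees by pairing $l$ with $\mu-l$. For $m<\mu<2m$, we obtain from \eqref{eq:B} and $(\clubsuit)$ that
\[
b-a\le\Bigl(1-\frac1m\Bigr)\Bigl(N-\mu-m+\frac{j'}2+\frac{j'}{2\mu}\Bigr)\le\delta_m' .
\]
For $\mu=m$, we obtain
\[
b-a\le\Bigl(1-\frac1m\Bigr)\Bigl(N-2m+\frac j2\Bigr).
\]
This is at most $\delta_m'$ if $j<m$. If $j=m$, it equals $\delta_m$, and $m$ is odd by Proposition \ref{prop:odd}.

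\textit{The case $m=2$.} We show that $b-a\le\delta_3=\frac{2N}3-3$. By (\ref{conj:PIA}.3), we have $b>a\ge1$. If $b\le N-4$, then $N\ge6$, and $(\clubsuit)$ gives $b-a\le\frac{N-4}2\le\delta_3$. So we may assume $b>N-4$. Then $\mu\le3$. By \eqref{eq:B} and Proposition \ref{prop:odd}, either $\mu=3$ and $j\ge2$, or $\mu=2$ and $j=1$. In both cases $b\le N-3$.

Suppose that $\mu=3$ and $j\ge2$. On the $x_1$-axis, $f$ has three zeros of order $\infty$. So $g^3$ is visible by Lemma \ref{lem:Pm}. Choose $q$ different from $3\theta_1$ and $3\theta_2$ modulo $3$. Proposition \ref{prop:est}(2) gives $b\le3a-3$. Hence $b-a\le\frac23(N-3)-1=\delta_3$.

Suppose that $\mu=2$ and $j=1$. Put $\mu_2:=\mult f_{[1]}\ge4$. Since $b>N-4$, Proposition \ref{prop:est}(1) with $e=3$ shows that $\mu_2\le5$. By Lemma \ref{lem:P3}, we can apply Lemma \ref{lem:split} to $f_{[1]}$ with $\nu=3$. It gives $(\spadesuit)$ with the two exponents $2$ and $\mu_2$. By Lemma \ref{lem:split}(2) for $f$, the sets $\mu_2\theta_2+\mu_2\Z$ and $2\theta_1+2\Z$ are disjoint. Thus $\mu_2=4$, and $4\theta_2-2\theta_1$ is odd. Proposition \ref{prop:est}(2) with $n=2$ and $q=4\theta_2+2$ gives $b\le2a-2$. Hence $b-a\le\frac{N-5}2\le\delta_3$.
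\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quot}(2) and (3)]
If $\delta_m(N)=\delta(N)$, then $\delta_m(N)>0$. So $N>\frac{3m}2$, and $n=N-m\ge2$. In Example \ref{eg:quot}, write $f=y_1\cdots y_m+h$, and put $S:=(f=0)\subset Y$.

We first check normality. Since $\deg h=4(m-2)>m$, the hypersurfaces $y_1\cdots y_m+\lambda h=0$ with $\lambda\neq0$ differ by rescaling. By Bertini's theorem, $S$ is therefore smooth where $y_1\cdots y_m\ne0$. If exactly one $y_i$ vanishes at a point, then $\partial f/\partial y_i\ne0$ there. If exactly two vanish, then $f\ne0$. If at least three vanish, the point is singular on $S$. So the singular locus has codimension two in $S$, and both $S$ and $D$ are normal.

Next, no element $g^l\ne1$ is visible. Suppose that $\beta$ is a $g^l$-twisted smooth arc of $S$. The function $i\mapsto\ord_\beta y_i$ is constant on the orbits of $g^l$, and each orbit has at least three elements because $m$ is odd. Since $\beta$ is not in the singular locus, $o:=\sum_i\ord_\beta y_i$ is finite. Moreover, $\ord_\beta y_i\le o/3$ for each $i$. Hence $\ord_\beta h\ge4o/3>o$, which contradicts $\beta(f)=0$.

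For $0\le\tau\le n$, put $\fa:=(z_1^m,\dots,z_n^m)^{\tau/m}$. The initial form of $f$ is $y_1\cdots y_m$. By the semi-continuity of log canonical thresholds, $(Y,(fz_1\cdots z_n))$ is log canonical at the origin $y$. This gives $\mld_y(Y,(f)\fa\cO_Y)\ge n-\tau$, and the blow-up of $y$ shows that equality holds. By Corollary \ref{cor:vis}(1), we get $b=n-\tau$.

Let $\tau=0$. We may choose the generator $g$ so that it multiplies each $z_i$ by $\zeta(1/m)$. Then $\age'(g)=\frac{m+1}2+\frac nm$. The $g$-twisted arc $(\sigma_it^{\theta_i})_i$, with new $\sigma_i$, gives $a\le\age'(g)-1$. Therefore
\[
b-a\ge n-\frac nm-\frac{m-1}2=\delta_m(N).
\]
Together with (1), this proves (2).

Both $a$ and $b$ are continuous in $\tau\in[0,n]$, since they are computed on fixed log resolutions. For $\tau=n$, we have $a=b=0$. This proves (3).
\end{proof}

\section{Proof of Theorem \ref{thm:hyper}}\label{section:hyper}

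\begin{proof}[Proof of Theorem \ref{thm:hyper}(1) and (2)]
We may assume $\zeta=\zeta(1/m)$. Let $S\subset W\subset Y$ be the preimages of $D\subset X$. The variety $S$ is the product of $\mathbb{A}^n$ and the cones $(f_p=0)$, so it is normal and log canonical. It is a Cartier divisor on $W$, and $W\setminus S$ is smooth. Hence $W$ is normal, and it is klt by inversion of adjunction. Since $n\ge2$, the group acts on $W$ freely in codimension one. So $X$ is klt, and $D$ is a normal Cartier divisor.

If $g^l\ne1$, then some $p\in\Pi$ does not divide $l$. Along a $g^l$-twisted arc, the finite orders of the terms $x_{p,i}^p$ are congruent to $li$ modulo $p$, so they are distinct. Thus $f_p$ vanishes on the arc only if all $x_{p,i}$ do, and $g^l$ is not visible.

The pair $(Y,(\prod_pf_p\prod_lz_l))$ is log canonical. So $\mld_y(Y,(\prod_pf_p))\ge n$, and the blow-up of the origin $y$ gives equality. By Corollary \ref{cor:vis}(1), we get $\mld_x(D)=n$.

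Let $h$ be the common restriction of the $f_p$ to $W$. The sheaf $\omega_W$ is generated by
\[
\omega=dh\wedge\bigwedge_{p\in\Pi}\frac{dx_{p,1}\wedge\dots\wedge dx_{p,p-1}}{x_{p,0}^{p-1}}\wedge dz_1\wedge\dots\wedge dz_n .
\]
With new coefficients, define an arc $\beta$ by
\[
h=\sigma t^m,\qquad x_{p,i}=\sigma_{p,i}t^{(m+i)/p}\quad(i\ge1),\qquad z_l=\sigma_lt^{1/m},
\]
and by $x_{p,0}=(h-\sum_{i\ge1}x_{p,i}^p)^{1/p}\in t^{m/p}\Omega[[t]]$. It is $g$-twisted and dominates $W$. Differentiating by the new coefficients, we get
\[
J_W(\beta)\le m+\sum_{p\in\Pi}\sum_{i=1}^{p-1}\frac ip+\frac nm=m+\frac d2+\frac nm .
\]
As $\ord_\beta h=m$, Lemma \ref{lem:formula} completes the proof of (1).

For (2), let $\Pi$ consist of the odd primes up to $p_0$, where $p_0$ is the largest prime for which $m\le N$. Put $n:=N-1-d$. By the prime number theorem, $p_0\sim\log N$ and $d\sim p_0^2/(2\log p_0)\sim L/2$. Moreover, $n/m$ is smaller than the prime following $p_0$, so $n/m=o(L)$. Now (2) follows from (1).
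\end{proof}

For the upper bound, we need to know that a small power of $g$ is visible.

\begin{prop}\label{prop:power}
In Setup \ref{setup}, let $g$ be as in Corollary \ref{cor:vis}(2). Then $g^n$ is visible for some positive integer $n\le4^{\dim D-b}$.
\end{prop}
\begin{proof}
Put $q_l:=\ord_{\alpha_0}f_l$ and $w_i:=\ord_{\alpha_0}\fa_i$. Let $V_0$ be a component of $C(q,w)$ of least codimension. For $s\ge1$, let $V_s$ be a component of $V_{s-1}\cap\{\ord f_l\ge q_l+s\text{ for all }l\}$. Each $V_s$ is $\mathbb{G}_m$-stable and contains the zero arc, so the construction continues, and $\codim V_s\le\codim V_0+cs$. By Lemma \ref{lem:codim}, a generic point $\gamma_s$ of $V_s$ satisfies $A(\gamma_s)\le a$.

The intersection of the $V_s$ is irreducible, because an increasing union of prime ideals is prime. A generic point $\gamma$ of it is a $g$-twisted arc on $S$. Let $\mathfrak{p}\subset\cO(Y)$ be the kernel of $\gamma$, and let $Z\subset S$ be the corresponding subvariety. Then $\ord_{\gamma_s}\mathfrak{p}\to\infty$.

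By Corollary \ref{cor:vis}(1), the pair $(Y,(f)\fa\cO_Y)$ is log canonical at $y$. On the other hand, $A(\gamma_s)-\eta\ord_{\gamma_s}\mathfrak{p}$ is eventually negative for each $\eta>0$. Apply Lemma \ref{lem:formula} for the trivial group to the arcs $\gamma_s^{(\#G)}$. It shows that $(Y,(f)\fa\cO_Y\cdot\mathfrak{p}^\eta)$ is not log canonical at $y$. So $(Y,(f)\fa\cO_Y)$ has a log canonical center $Z'$ with $y\in Z'\subset Z$. At a general closed point of $Z'$, the minimal log discrepancy is $\dim Z'$. Minimal log discrepancies are lower semi-continuous on smooth varieties (\cite{EMY03}), so
\[
b\le\mld_y(Y,(f)\fa\cO_Y)\le\dim Z'\le\dim Z .
\]
Thus $d:=\codim_SZ\le\dim D-b$.

We claim that the multiplicity $e$ of $S$ along $Z$ is at most $4^d$. Cut by $\dim Z$ general hyperplanes, and work at a resulting point of $Z$. Then $S$ is log canonical of dimension $d$, and $(Y,I_S^c)$ is log canonical. Let $d+\rho$ be the embedding dimension of $S$. The ideal $I_S$ is generated by $c-\rho$ coordinates and by elements of order at least two. Give these coordinates weight $2$, and the others weight $1$. Log canonicity gives $2(c-\rho)+d+\rho\ge2c$, that is, $\rho\le d$. Log canonical singularities are Du Bois (\cite{KK10}). A Cohen--Macaulay Du Bois singularity of dimension $d$ and embedding dimension $d+\rho$ has multiplicity at most $\binom{d+\rho}{d}$ (\cite{Shi17}). Hence $e\le\binom{2d}d\le4^d$.

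Finally, return to the original $S$, and choose eigen-coordinates in $\cO(Y)$. The equations $f_l(t^{\theta_1}u_1,\dots,t^{\theta_M}u_M)=0$ define a reduced analytic space over $\Omega((t))$. The arc $\gamma$ is a rational point of it. This point has multiplicity $e$, because $\gamma$ maps to the generic point of $Z$. A general linear projection makes a neighborhood of $\gamma$ a finite cover of degree $e$ of a ball. The fiber over a general rational point of the ball consists of smooth points, each of some degree $n\le e$. The substitution $t\mapsto t^n$ turns such a point into a $g^n$-twisted smooth arc of $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyper}(3)]
By \eqref{eq:adj}, the defect is at most $b-a$. Put $s:=N-1-b$. Proposition \ref{prop:power} and Corollary \ref{cor:vis}(2) give $s\ge0$ and $a\ge4^{-s}b$. Since $4^s\ge1+s$, we obtain
\[
N-(b-a)\ge1+s+4^{-s}(N-1-s)\ge s+4^{\log_4N-s}\ge\log_4N .\qedhere
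\]
\end{proof}

\section{Questions}\label{section:Q}

Let $\delta_{\mathrm{hq}}(N)$ be the supremum of the defects on $N$-dimensional hyperquotient singularities. Theorem \ref{thm:hyper} gives
\[
\log_4N\le N-\delta_{\mathrm{hq}}(N)\le\Bigl(\frac34+o(1)\Bigr)\frac{(\log N)^2}{\log\log N}.
\]

\begin{quest}
Does the right side have the correct order of growth?
\end{quest}

Both of our upper bounds use the smooth variety $Y$.

\begin{quest}
Let $\delta_{\mathrm{all}}(N)$ be the supremum of the defects on all $X$ of dimension $N$. Does $N-\delta_{\mathrm{all}}(N)$ tend to infinity?
\end{quest}

\end{document}
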